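\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\MCD}{MCD}
\DeclareMathOperator{\SBLD}{SBLD}
\newcommand{\Cox}{\mathcal{R}}
\newcommand{\B}{\mathbf{B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Example}[thm]{Example}

\begin{document}

\title{On Mori walls and stable base loci in Picard rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laface, Massarenti and Rischter gave a numerical condition under which the
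Mori chamber and the stable base locus decompositions of a Mori dream space
$X$ of Picard rank two agree. We derive their theorem from a single
application of the theorem on the dimension of fibers to a coordinate
projection. The argument needs a weaker hypothesis: on each side of the ample
cone, at most $\dim X+1$ generators of the Cox ring should be algebraically
independent. We also verify that this bound is sharp.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \textit{Mori dream space}, in the sense of Y. Hu and S. Keel \cite{HK00}, is
a normal $\mathbb{Q}$-factorial projective variety $X$ whose class group and
Cox ring $\Cox(X)$ are finitely generated. Its effective divisors can be
sorted by the birational models they define, or by their stable base loci.
This gives two subdivisions of the effective cone $\Eff(X)$, the \textit{Mori
chamber decomposition} $\MCD(X)$ and the \textit{stable base locus
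decomposition} $\SBLD(X)$. The first refines the second.

The two were compared by A. Laface, A. Massarenti and R. Rischter in
\cite{LMR20}, where it is shown that they may differ already in Picard rank
two. Later C.-W. Chang and S.-Y. Jow \cite{CJ20} proved that asymptotic orders
of vanishing, unlike stable base loci, always separate Mori chambers.

In this paper we give a short proof of the main result of \cite{LMR20}, a
criterion for the equality of the decompositions in Picard rank two. In that
case the rays of $\Eff(X)$ are ordered from left to right. Let $\lambda_A$ be
the nef cone. We write $w\leq\lambda_A$ if $w$ lies on or to the left of the
left edge of $\lambda_A$, and define $w\geq\lambda_A$ symmetrically. Given
non-constant homogeneous generators $f_1,\dots,f_r$ of $\Cox(X)$, of degrees
$w_1,\dots,w_r$, we set
\[
I^-=\{i : w_i\leq\lambda_A\},\qquad
I^+=\{i : w_i\geq\lambda_A\},\qquad
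h^\pm=\#I^\pm .
\]
If the system of generators is minimal, the ambient variety of the canonical
toric embedding of $X$ has dimension $r-2$ \cite[Section 3.2.5]{ADHL15}, so
the codimension of $X$ in it is
\[
c=r-2-\dim X .
\]

\begin{thm}[{\cite[Theorems 1.3 and 5.14]{LMR20}}]\label{thLMR}
Let $X$ be a Mori dream space of Picard rank two, and let $f_1,\dots,f_r$ be a
minimal system of homogeneous generators of $\Cox(X)$. Then $\MCD(X)$ and
$\SBLD(X)$ coincide in each of the following cases:
\begin{itemize}
\item[(i)] every $w_i$ lies on a wall of $\SBLD(X)$ or on an edge of
$\Eff(X)$;
\item[(ii)] $h^->c$ and $h^+>c$.
\end{itemize}
In particular they coincide if $X$ is toric, or is a hypersurface in its
canonical toric embedding.
\end{thm}

The substance of the theorem is item (ii). We obtain it from the following
stronger statement, in which $c$ plays no role.

\begin{thm}\label{thnew}
Let $X$ be a Mori dream space of Picard rank two, let $f_1,\dots,f_r$ be any
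non-constant homogeneous generators of $\Cox(X)$, and set
$d^\pm=\trdeg_K K(f_i : i\in I^\pm)$. If
\[
d^-\leq\dim X+1\quad\text{and}\quad d^+\leq\dim X+1
\]
then $\MCD(X)$ and $\SBLD(X)$ coincide.
\end{thm}

Indeed, $I^-$ and $I^+$ are disjoint, so (ii) gives
$d^\pm\leq h^\pm\leq r-h^\mp<r-c=\dim X+2$.

The only earlier proof of (ii) known to us is the one in
\cite[Section 5]{LMR20}. It computes the unstable locus of each chamber
(Lemma 5.3), shows that the resulting closed sets are strictly nested
(Lemma 5.4), and relates them to stable base loci (Lemma 5.5). It then reduces
the problem to showing that the inclusions stay strict once the irrelevant
locus is removed (Theorem 5.8), and settles this by bounding the dimensions of
irreducible components from both sides (Theorem 5.14).

We take from \cite{LMR20} the idea of comparing the decompositions through
orbit cones, and the idea that a dimension count in $\Spec\Cox(X)$ should
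decide the question. The new step is to project $\Spec\Cox(X)$ to the
coordinates lying on one side of $\lambda_A$. A Mori wall on that side is an
edge of the orbit cone of some point. Moving the point in its fiber leaves
this edge fixed, and produces a point of $X$ that enters the stable base locus
exactly at the wall. No unstable locus has to be computed or compared with
another, and the intermediate results above are not needed.

In Section \ref{prel} we recall the standard facts on orbit cones. The proofs
of both theorems are in Section \ref{ranktwo} and use no result of
\cite{LMR20}. Section \ref{examples} is not needed for them. There we apply
Theorem \ref{thnew} in a case where (ii) fails, and give a short verification
of the example \cite[Theorem 1.1]{LMR20} showing that the bounds are sharp.
The same example shows that the assertion on hypersurfaces, worded in
\cite{LMR20} for a more general toric ambient variety, has to be read as we
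have stated it; see Remark \ref{ambient}.

The ground field $K$ is algebraically closed of characteristic zero. Results
of \cite{LMR20} are numbered as in its latest arXiv version.

\section{Orbit cones and chamber decompositions}\label{prel}

Let $X$ be a Mori dream space. All classes and cones are taken in
$\Cl(X)_{\mathbb{Q}}$, and Mori chambers are closed and of full dimension. The
degrees $w_i$ are non-zero and generate the pointed cone $\Eff(X)$. The $f_i$
embed $\overline X=\Spec\Cox(X)$ in $K^r$ as an irreducible variety of
dimension $\dim X+\rk\Cl(X)$ passing through the origin. There are an open
subset $\widehat X\subseteq\overline X$, with complement of codimension at
least two, and a geometric quotient $p\colon\widehat X\to X$ by the
quasi-torus $\Spec K[\Cl(X)]$; see \cite[Section 1.6]{ADHL15}.

\begin{Definition}
The \textit{orbit cone} of $x=(x_1,\dots,x_r)\in\overline X$ is
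$\omega_x=\cone(w_i : x_i\neq0)$.
\end{Definition}

There are finitely many orbit cones. A class $w$ belongs to $\omega_x$ exactly
when some section of a positive multiple of $w$, seen as a function on
$\overline X$, is non-zero at $x$. We will use three standard facts, valid in
any Picard rank.
\begin{itemize}
\item[(A)] If $w$ is in the interior of a Mori chamber $\lambda$, then
$\lambda$ is the intersection of the orbit cones containing $w$.
\item[(B)] For every ample class $a$ we have
$\widehat X=\{x\in\overline X : a\in\omega_x\}$.
\item[(C)] For $x\in\widehat X$, the point $p(x)$ lies in the stable base
locus $\B(w)$ if and only if $w\notin\omega_x$.
\end{itemize}
Fact (A) is the identification of Mori chambers with GIT chambers due to Hu
and Keel \cite{HK00}; see also \cite[Definition 3.1.2.6 and Section
3.3.4]{ADHL15} and \cite[Section 6]{Ok16}. For (B) and (C) see
\cite[Section 1.6.3 and Proposition 3.3.2.8]{ADHL15}. By (A) and (C), the set
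$\B(w)$ is constant on the interior of each Mori chamber.

\begin{Definition}
Let $X$ have Picard rank two. A ray in the interior of $\Eff(X)$ is a
\textit{Mori wall} if it is the common edge of two Mori chambers. It is a
\textit{wall of} $\SBLD(X)$ if $\B(w)$ takes different values immediately to
its left and immediately to its right. Every wall of $\SBLD(X)$ is a Mori
wall, and the two decompositions \textit{coincide} when the converse holds.
\end{Definition}

\begin{Remark}\label{meaning}
By (A) and (B) we have $\omega_x\supseteq\lambda_A$ for all $x\in\widehat X$.
Hence, by (C), $\B(w)$ can only grow as $w$ moves away from $\lambda_A$. So
the decompositions coincide if and only if distinct Mori chambers on the same
side of $\lambda_A$, including $\lambda_A$ itself, have distinct stable base
loci. This is the meaning of the conclusion in \cite{LMR20}; see the end of
the proof of \cite[Theorem 5.8]{LMR20}. The comparison of chambers on opposite
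sides of $\lambda_A$ is a separate assertion of that theorem, with its own
hypothesis, and we do not consider it.
\end{Remark}

\section{Mori dream spaces of Picard rank two}\label{ranktwo}

In this section $X$ has Picard rank two, so that $\dim\overline X=\dim X+2$.
We first dispose of item (i) of Theorem \ref{thLMR}.

\begin{Proposition}\label{easy}
Every Mori wall is spanned by some $w_i$. In particular, under hypothesis
{\rm (i)} the two decompositions coincide.
\end{Proposition}
\begin{proof}
By (A) a Mori chamber is a finite intersection of plane cones, each generated
by some of the $w_i$. Any edge of the intersection is an edge of one of these
cones.
\end{proof}

We come to the main point. Recall that every non-empty fiber of a dominant
morphism $V\to W$ of irreducible varieties has dimension at least
$\dim V-\dim W$ \cite[Chapter I, \S 8, Theorem 2]{Mu99}.

\begin{thm}\label{main}
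If $d^-\leq\dim X+1$, then every Mori wall $\rho\leq\lambda_A$ is a wall of
$\SBLD(X)$.
\end{thm}
\begin{proof}
By (A) the Mori chamber with left edge $\rho$ is a finite intersection of
orbit cones. So $\rho$ is the left edge of $\omega_x$ for some
$x\in\overline X$. Consider the projection
\[
\pi\colon\overline X\longrightarrow K^{h^-},\qquad
z\longmapsto(z_i)_{i\in I^-}.
\]
The closure of its image has dimension $d^-<\dim\overline X$, so the fiber
through $x$ has positive dimension. Therefore this fiber contains a point $y$
with $y_j\neq0$ for some $j\notin I^-$.
\begin{center}
\begin{tikzpicture}[scale=0.9]
\fill[lightgray] (0,0) -- (95:2.6) arc (95:65:2.6) -- cycle;
\draw[thick] (0,0) -- (145:2.6) node[above left] {$\rho$};
\draw (0,0) -- (95:2.6);
\draw (0,0) -- (65:2.6);
\draw[dotted] (0,0) -- (110:1.7);
\draw[->] (0,0) -- (30:2.6) node[right] {$w_j$};
\draw (145:1.0) arc (145:110:1.0);
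\draw (145:1.8) arc (145:30:1.8);
\node at (127:1.3) {$\omega_x$};
\node at (47:2.1) {$\omega_y$};
\node at (80:2.25) {$\lambda_A$};
\end{tikzpicture}
\end{center}
The points $x$ and $y$ agree in all coordinates whose degree lies on or to the
left of $\rho$, since these are indexed by elements of $I^-$. Hence $\rho$ is
also the left edge of $\omega_y$. Moreover $\omega_y$ contains $w_j$, which is
strictly to the right of the left edge of $\lambda_A$. Thus $\omega_y$
contains an ample class, and $y\in\widehat X$ by (B). By (C), the point $p(y)$
lies in $\B(w)$ for $w$ immediately to the left of $\rho$, and not for $w$
immediately to its right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thnew} and of Theorem \ref{thLMR} (ii)]
Since $\lambda_A$ is a Mori chamber, each Mori wall satisfies
$\rho\leq\lambda_A$ or $\rho\geq\lambda_A$. Theorem \ref{main}, applied once
as stated and once with left and right exchanged, gives Theorem \ref{thnew}.
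Under (ii) its hypothesis holds, because $d^\pm\leq r-h^\mp<r-c=\dim X+2$.
\end{proof}

The last assertion of Theorem \ref{thLMR} is the case $c\leq1$.

\begin{Corollary}\label{hyp}
If $c\leq1$, then $\MCD(X)$ and $\SBLD(X)$ coincide.
\end{Corollary}
\begin{proof}
Every $x\in\widehat X$ has $\omega_x\supseteq\lambda_A$, so $x_i\neq0$ for
some $i\in I^+$. The common zero set of the $f_i$ with $i\in I^+$ therefore
lies in $\overline X\setminus\widehat X$ and has codimension at least two. As
it contains the origin, Krull's theorem gives $h^+\geq2$. Likewise
$h^-\geq2$, so (ii) holds.
\end{proof}

\section{Examples}\label{examples}

We begin with a family covered by Theorem \ref{thnew} but not by condition
(ii).

\begin{Example}(Blow-ups of Grassmannians)
Let $X$ be the blow-up at one point of a Grassmannian $\mathbb{G}$ of
dimension at least two, with Pl\"ucker class $H$ and exceptional divisor $E$.
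According to \cite[Section 6]{LMR20}, we have $\lambda_A=\cone(H,H-E)$, and
$\Cox(X)$ is a polynomial ring in one variable of degree $E$ over the
homogeneous coordinate ring of $\mathbb{G}$. One Pl\"ucker coordinate has
degree $H$, and the others have degrees $H-kE$ with $k\geq1$.

So one side of $\lambda_A$ carries two generators, and those on the other side
lie in a ring of dimension $\dim X+1$. Theorem \ref{thnew} shows that
$\MCD(X)$ and $\SBLD(X)$ coincide. Here $c$ is the codimension of $\mathbb{G}$
in its Pl\"ucker embedding, and (ii) fails as soon as $c\geq2$. In
\cite{LMR20} the same conclusion is deduced from (i), which requires knowing
$\SBLD(X)$ beforehand.
\end{Example}

Next we verify the example of \cite[Theorem 1.1]{LMR20}. To identify its Cox
ring we use two known results.
\begin{itemize}
\item[(D)] A positively graded complete intersection over $K$ which is regular
in codimension three is a factorial domain. It is normal by Serre's criterion,
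its local ring at the vertex is factorial by Grothendieck's theorem
\cite[XI, Corollaire 3.14]{SGA2}, and its class group equals that of this
local ring \cite[Corollary 10.3]{Fo73}.
\item[(E)] Let a torus $T$ act on $\Spec R$, where $R$ is a finitely generated
factorial $K$-algebra with $R^*=K^*$. Let $U$ be an invariant open subset with
complement of codimension at least two, on which $T$ acts freely with a good
quotient $X$. Then $X$ is locally factorial, $\Cl(X)$ is the character group
of $T$, $\Cox(X)=R$ and $\widehat X=U$
\cite[Theorem 1.6.4.3 and Corollary 1.6.2.7]{ADHL15}.
\end{itemize}

\begin{Example}(Sharpness)\label{sharp}
Let $T=(K^*)^2$ act on $K^{11}$, with coordinates and degrees
\[
\begin{array}{cccc}
v_1,\dots,v_4 & t & u_1,\dots,u_4 & s_1,s_2\\ \hline
(0,1) & (1,2) & (2,1) & (1,0)
\end{array}
\]
listed from left to right. The quotient $Z$ of
$\widehat Z=\{s\neq0,\ (u,t,v)\neq0\}$ is a projective toric variety. Let
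$F,G$ be general polynomials of degree $(2,2)$, and put
\[
R=K[s,u,t,v]/(F,G),\quad \overline X=\Spec R,\quad
\widehat X=\overline X\cap\widehat Z,\quad X=\widehat X/T\subset Z.
\]
After linear changes of $s$, $u$ and $v$ we may write $F=s_1t+F_0$ and
$G=s_2t+G_0$, with
\[
F_0=\sum_i u_iv_i+P(s,v),\qquad G_0=\sum_i a_iu_iv_i+Q(s,v).
\]
Here the $a_i$ are distinct, and $P,Q$ are quadratic in both $s$ and $v$.
Since $s\neq0$ on $\widehat X$, the equations show that
\begin{equation}\label{key}
v=0\ \Longrightarrow\ t=0\qquad\text{on }\widehat X.
\end{equation}

Let $\Sigma\subset\overline X$ be the locus where $\alpha\,dF+\beta\,dG=0$ for
some $(\alpha,\beta)\neq0$. At a point of $\Sigma$ with $s=0$ we have
$dP=dQ=0$, so $t=0$ and $(\alpha+\beta a_i)u_i=(\alpha+\beta a_i)v_i=0$ for
all $i$. At most one pair $(u_i,v_i)$ is then non-zero, whence
$\dim(\Sigma\cap\{s=0\})\leq2$. Every component of $\Sigma$ is $T$-invariant
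and so contains the origin. It follows that $\dim\Sigma\leq4$. Hence $R$ is a
complete intersection of dimension $9$, and it is factorial by (D).

The complement of $\widehat X$ in $\overline X$ is the union of
$\overline X\cap\{s=0\}$ and $\{u=t=v=0\}$, of dimensions $7$ and $2$. By
\eqref{key} we have $(u,v)\neq0$ on $\widehat X$. As $(1,0)$ forms a basis of
$\mathbb{Z}^2$ with either of $(2,1)$ and $(0,1)$, the action on $\widehat X$
is free. By (E), $X$ is a Mori dream space of dimension $7$ and Picard rank
two, with Cox ring $R$.

All the coordinate axes lie in $\overline X$, so the rays through $(1,2)$ and
$(2,1)$ are orbit cones. By (A) they are Mori walls, and by Proposition
\ref{easy} there are no others. On the other hand, for $x\in\widehat X$,
\eqref{key} gives
\[
\omega_x=\Eff(X)\ \text{ if } v\neq0,\qquad
\omega_x=\cone((2,1),(1,0))\ \text{ if } v=0,
\]
and both cases occur. By (C) the only wall of $\SBLD(X)$ is the ray through
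$(2,1)$, and $\lambda_A=\cone((2,1),(1,0))$. So $\MCD(X)$ has three chambers
and $\SBLD(X)$ has two. Since $h^+=c=2$ and $h^-=9=\dim X+2$, neither the
bounds in (ii) nor those in Theorem \ref{thnew} can be relaxed.
\end{Example}

\begin{Remark}\label{ambient}
In \cite[Theorem 1.3 and Corollary 5.15]{LMR20} the assertion on hypersurfaces
is worded for any Mori dream hypersurface $X$ of a projective
$\mathbb{Q}$-factorial toric variety of Picard rank two such that restriction
is an isomorphism on class groups. The proof there uses $c=1$, and some such
assumption is necessary.

To see this, take $X$ as in Example \ref{sharp}, and let $Z'$ be the quotient
by $T$ of $\widehat{Z}'=\{s\neq0,\ (u,v)\neq0\}\subset K^{10}$. It is a toric
$\mathbb{P}^7$-bundle over $\mathbb{P}^1$. By \eqref{key}, forgetting $t$
defines an equivariant morphism
\[
\widehat X\longrightarrow\widehat{Z}'\cap\{s_2F_0-s_1G_0=0\}.
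\]
It is an isomorphism, with inverse given by $t=-F_0/s_1$ where $s_1\neq0$ and
by $t=-G_0/s_2$ where $s_2\neq0$. Thus $X$ is a hypersurface of $Z'$, and
$\widehat X\to X$ is the restriction of the torsor $\widehat{Z}'\to Z'$.
Consequently $\Cl(Z')\to\Cl(X)$ is the identity of the character group of $T$,
although $\MCD(X)\neq\SBLD(X)$. The generator $t$ of $\Cox(X)$ does not come
from $Z'$. Extra generators of this kind are familiar from the work of
J. C. Ottem \cite{Ot15}; see also \cite{HLU24}.
\end{Remark}

\end{document}
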